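\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}

\begin{document}

\title{Counting Proofs for Choosability with Separation of Planar Graphs with Forbidden Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is $(3,1)$-choosable if it can be properly colored from any lists of size three in which adjacent vertices have at most one common color.
Choi, Lidick\'y, and Stolee showed that a planar graph has this property if it has no 4-cycle, and also if it has neither a 5-cycle nor a 6-cycle.
We give short proofs of both theorems by one method.
A minimal uncolorable graph satisfies two linear inequalities, one from Hall's theorem and one from counting the edges of a forest, and together they contradict Euler's formula.
\end{abstract}

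\section{Introduction}

Let $L$ assign a set $L(v)$ of colors to every vertex $v$ of a graph $G$.
An \emph{$L$-coloring} is a proper coloring in which every vertex takes a color from its own list.
We call $L$ a \emph{$(k,d)$-list assignment} if all lists have at least $k$ colors and $|L(u)\cap L(v)|\le d$ for all edges $uv$.
The graph is \emph{$(k,d)$-choosable} if every such assignment admits an $L$-coloring.

This notion, choosability with separation, is due to Kratochv\'{\i}l, Tuza, and Voigt~\cite{ktv}.
They observed that a graph with an orientation of maximum outdegree at most $k-1$ is $(k,1)$-choosable, since each vertex has a color lying in none of the lists of its out-neighbors.
It follows that planar graphs are $(4,1)$-choosable.
\v{S}krekovski~\cite{skr} asked whether they are all $(3,1)$-choosable.
Orientations settle this question in the absence of triangles.

\begin{theorem}[\cite{ktv}]\label{c3free}
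If a planar graph has no $3$-cycle, then it is $(3,1)$-choosable.
\end{theorem}

Our subject is the following two theorems of Choi, Lidick\'y, and Stolee.

\begin{theorem}[\cite{cls}]\label{c4free}
If a planar graph has no $4$-cycle, then it is $(3,1)$-choosable.
\end{theorem}

\begin{theorem}[\cite{cls}]\label{c56free}
If a planar graph has neither a $5$-cycle nor a $6$-cycle, then it is $(3,1)$-choosable.
\end{theorem}

In~\cite{cls}, Theorem~\ref{c4free} is proved by a precoloring extension argument in the style of Thomassen~\cite{tho}, which analyzes the chords and 2-chords of the outer face.
Theorem~\ref{c56free} is proved there with sixteen reducible configurations and eight discharging rules.
Both theorems were later extended.
It is enough that no 4-cycle is adjacent to a 3- or 4-cycle~\cite{clw}, that there are no 6-cycles and no adjacent 4- and 5-cycles~\cite{cfww}, or that there are no 5-cycles and no two 4-cycles with exactly one common edge~\cite{cfrsw}.
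These extensions also rest on precoloring extension or discharging, with detailed structural analysis.

The closest work in spirit is that of Casselgren, Granholm, and Raspaud~\cite{cgr}, who used orientations to give short proofs for some other classes of planar graphs, all of maximum average degree below four.
Orientations alone cannot prove Theorem~\ref{c4free}.
They give the stronger property of adaptable 3-choosability, which fails for some planar graphs without 4-cycles~\cite{emz}.

We show that one more inequality is enough for both theorems.
Consider a minimal uncolorable graph with $n$ vertices and $m$ edges.
The orientation argument gives $m>2n$.
If there are $t$ triangles and no 4-cycles, then counting the edges of an auxiliary forest gives $2m-2t\ge 3n$.
The sum is $3m-2t>5n$, whereas Euler's formula gives $3m-2t\le 5n-10$.
This is the whole proof of Theorem~\ref{c4free}.
For Theorem~\ref{c56free}, we let two subgraphs on four vertices play the role of a triangle in the same forest.

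Sections~\ref{sec:3}, \ref{sec:4}, and \ref{sec:56} contain the proofs of Theorems~\ref{c3free}, \ref{c4free}, and \ref{c56free}.
Beyond basic facts on plane graphs, they use only Hall's theorem.

\subsection{Preliminaries and Notation}

Graphs are finite and simple, and $L$ denotes a $(3,1)$-list assignment.
We call $G$ \emph{critical} if it has no $L$-coloring but $G-X$ has one for every nonempty $X\subseteq V(G)$.
A critical graph is connected and has minimum degree at least three.
Every graph without an $L$-coloring contains a critical subgraph, so it suffices to show that the three classes above contain no critical graph.

For $X\subseteq V(G)$, let $e(X)$ be the number of edges with at least one end in $X$.
We extend colorings of $G-X$ by \emph{forbidding} at most two colors at each vertex of $X$ and then giving it any other color from its list.
For an edge $xu$, forbidding $L(x)\cap L(u)$ at $x$ costs at most one color and guarantees that $x$ and $u$ are colored differently.

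Given a family $\mathcal T$ of pairwise edge-disjoint subgraphs of $G$, the \emph{parts} of $G$ are the members of $\mathcal T$ and the single edges that lie in no member.
A vertex is \emph{low} if it lies in exactly two parts.
Since its degree is at least three, a low vertex of a critical graph lies in some member of $\mathcal T$.

\section{Forbidding 3-cycles}\label{sec:3}

A triangle-free planar graph on $n$ vertices has fewer than $2n$ edges, so Theorem~\ref{c3free} follows from the next lemma with $X=V(G)$.
The lemma is not new.
It is the argument of~\cite{ktv} applied to a critical graph, and it is a form of Tarsi's lemma on minimally unsatisfiable formulas~\cite{al}; see Kullmann~\cite{kul} for non-Boolean variables.

\begin{lemma}\label{hall}
If $G$ is critical, then $e(X)>2|X|$ for every nonempty $X\subseteq V(G)$.
\end{lemma}

\begin{proof}
Suppose not, and let $X$ be a minimal nonempty set with $e(X)\le 2|X|$.
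Let $F$ be a nonempty set of edges, each with an end in $X$, and let $Y$ be the set of their ends in $X$.
By minimality $e(X\setminus Y)\ge 2|X\setminus Y|$, which also holds when $Y=X$.
No edge of $F$ has an end in $X\setminus Y$, so
\[
|F|\le e(X)-e(X\setminus Y)\le 2|Y|.
\]
By Hall's theorem, applied with two copies of each vertex of $X$, every edge meeting $X$ can be assigned to one of its ends in $X$ so that no vertex gets more than two edges.
Color $G-X$, and forbid $L(x)\cap L(u)$ at $x$ whenever $xu$ is assigned to $x$.
The coloring then extends to $G$, a contradiction.
\end{proof}

\section{Forbidding 4-cycles}\label{sec:4}

The next lemma supplies the second inequality; like Lemma~\ref{hall}, it does not assume planarity.
Bounding the density of a critical graph through the tree-like structure of its low vertices is an idea of Gallai~\cite{gal}.
The reducible chains of triangles in~\cite{cls} correspond to cycles through the node $*$ in the proof below.

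\begin{lemma}\label{forest}
If $\mathcal T$ is a family of pairwise edge-disjoint triangles in a critical graph $G$, then at most $|\mathcal T|$ vertices are low.
\end{lemma}

\begin{proof}
Form a multigraph $M$ whose nodes are the members of $\mathcal T$ and one extra node $*$.
Each low vertex of $G$ is an edge of $M$.
It joins the two members that contain it or, if there is only one, joins that member to $*$.
As $M$ has $|\mathcal T|+1$ nodes, it suffices to show that $M$ is a forest.

Suppose that $M$ has a cycle, possibly of length two, and let $X$ be the set of low vertices that form its edges.
Every member of $\mathcal T$ that meets $X$ has exactly two vertices in $X$.
Take an $L$-coloring of $G-X$, and treat each part that meets $X$ as follows.
\begin{itemize}
\item For a single edge $xu$ with $x\in X$, forbid $L(x)\cap L(u)$ at $x$.
\item For a triangle $xyz$ with $x,y\in X$, let $c$ be the color of $z$.
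Name $x$ and $y$ so that $c\in L(y)$ implies $c\in L(x)$.
Forbid $c$ at $x$, and forbid $L(x)\cap L(y)$ at $y$.
This protects the edges $xz$ and $xy$.
It also protects $yz$, because if $c\in L(y)$, then $L(x)\cap L(y)=\{c\}$.
\end{itemize}
Each vertex of $X$ lies in two parts and loses at most one color in each.
Hence the coloring extends to $G$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{c4free}]
Suppose that $G$ is a critical plane graph without 4-cycles, with $n$ vertices, $m$ edges, and $t$ triangles.
The triangles are pairwise edge-disjoint, so we may let $\mathcal T$ consist of all of them.
Every vertex has degree at least three and therefore lies in at least two parts.
By Lemma~\ref{forest}, all but at most $t$ vertices lie in at least three.
Counting incidences between vertices and parts gives $3t+2(m-3t)\ge 3n-t$, that is, $2m-2t\ge 3n$.
Adding the inequality $m>2n$ from Lemma~\ref{hall}, we obtain
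\begin{equation}\label{dense}
3m-2t>5n.
\end{equation}

Since the minimum degree is at least three, every face of length at most four is bounded by a cycle, and no triangle bounds two faces.
Thus at most $t$ of the $m-n+2$ faces have length three, and the others have length at least five.
So $2m\ge 5(m-n+2)-2t$, that is, $3m-2t\le 5n-10$.
This contradicts~\eqref{dense}.
\end{proof}

\section{Forbidding 5- and 6-cycles}\label{sec:56}

To prove Theorem~\ref{c56free}, suppose that $G$ is a critical planar graph with no 5-cycle and no 6-cycle.
Triangles may now share edges.
In Section~\ref{sec:conf} we describe how they can do so and state the corresponding version of Lemma~\ref{forest}.
We carry out the count in Section~\ref{sec:dis} and prove that version in Section~\ref{sec:red}.

\subsection{Configurations}\label{sec:conf}

If $G$ has a cut-vertex, let $B$ be an end-block and let $p$ be its cut-vertex.
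Otherwise let $B=G$ and let $p$ be any vertex.
Every vertex of $B-p$ has all of its edges in $B$, so it has degree at least three there, and $B$ is 2-connected.
Draw $B$ with $p$ on the outer face.
All faces of $B$ are bounded by cycles.
Call an inner face \emph{small} if its length is three or four; the other inner faces have length at least seven.

As is done for 3-faces in~\cite{cls}, we group together small faces that share edges.
A \emph{piece} is either the union of the boundaries of a maximal set of small faces connected through shared edges, or a single edge of $B$ that lies on no small face.
The pieces partition $E(B)$.
A \emph{diamond} is $K_4$ with one edge removed.

\begin{lemma}\label{pieces}
A piece with more than one small face is a diamond made of two $3$-faces or a $K_4$ made of three $3$-faces.
\end{lemma}

\begin{proof}
Let two small faces share an edge $uv$.
On the first, let $x$ be the other neighbor of $v$ and $y$ the other neighbor of $u$, so that $x=y$ for a 3-face.
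Define $x'$ and $y'$ likewise on the second.
If $x=x'$, then $v$ has degree two in $B$ and is not on the outer face, which is impossible.
Hence $x\ne x'$, and similarly $y\ne y'$.

Suppose that the first face is a 4-face $uvxy$.
If neither $x'$ nor $y'$ lies on it, then the two boundaries without the edge $uv$ form a 5- or 6-cycle.
So by symmetry $y'=x$, and the second face is $uvx'x$.
If $x'\ne y$, then $uvx'xy$ is a 5-cycle.
If $x'=y$, then the edges $ux$ and $vy$ cross outside the face $uvxy$.
Therefore small faces that share an edge are 3-faces, and they form a diamond.

A triangle that shares an edge with a 4-cycle has its third vertex on that cycle, as there is no 5-cycle.
So attaching further 3-faces to the diamond never adds a vertex.
A third face turns the diamond into $K_4$.
There is no fourth, because a plane $K_4$ has only three inner faces.
\end{proof}

A \emph{center} of a piece is a vertex that has degree three both in the piece and in $G$.
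Only a diamond or a $K_4$ can have a center, and two centers of one piece would lie in a common triangle.
Lemma~\ref{forest}, applied to that triangle alone, excludes this.
So each piece has at most one center.

A \emph{triad} is a piece that is a triangle or has a center.
Its three vertices other than the center are its \emph{corners}.
From now on, $\mathcal T$ is the family of all triads, and parts and low vertices refer to this family.

\begin{lemma}\label{triads}
At most $|\mathcal T|$ vertices of $G$ are low.
\end{lemma}

\subsection{Discharging}\label{sec:dis}

Let $B$ have $n+1$ vertices and $m$ edges, and hence $m-n$ inner faces.
Lemma~\ref{hall} with $X=V(B)\setminus\{p\}$ gives $m>2n$.
For a piece $P$, let $s(P)$ be the sum of $7-d(f)$ over its small faces $f$, where $d(f)$ is the length of $f$.
Summing the lengths of the inner faces gives $2m\ge 7(m-n)-\sum_P s(P)$.
Give $P$ the charge $\mu(P)=4|E(P)|-s(P)$. Then
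\begin{equation}\label{total}
\sum_P\mu(P)=4m-\sum_P s(P)\le 7n-m<5n.
\end{equation}

We move charge from the pieces to the vertices by three rules.
\begin{itemize}
\item[(R1)] Every piece gives $2$ to each of its vertices.
\item[(R2)] A piece on four vertices gives a further $3$ to its center if it has one, and a further $1$ to each of its vertices otherwise.
\item[(R3)] Every triad puts $1$ into a common pot, and every low vertex takes $1$ from the pot.
\end{itemize}
By Lemma~\ref{triads}, the pot ends with nonnegative charge.
So does every piece, since by Lemma~\ref{pieces} the following table is complete.
\begin{center}
\begin{tabular}{l|ccccc}
$P$ & edge & triangle & 4-cycle & diamond & $K_4$\\ \hline
$|E(P)|$ & 1 & 3 & 4 & 5 & 6\\
$s(P)$ & 0 & 4 & 3 & 8 & 12\\
$\mu(P)$ & 4 & 8 & 13 & 12 & 12\\
charge given & 4 & 7 & 12 & 12 & 12
\end{tabular}
\end{center}

Consider a vertex $v$ of $B-p$.
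If $v$ lies in three or more pieces, then it receives at least $6$.
If it lies in only one, then it is the center of that piece and receives $5$.
If it lies in exactly two, then it receives $4$ by (R1).
In this case, either one of the two pieces has four vertices and no center, so that (R2) gives $v$ another unit, or each is a triad or a single edge, so that $v$ is low and (R3) does.
Thus each of these $n$ vertices receives at least $5$, contradicting~\eqref{total}.

\subsection{Reducibility}\label{sec:red}

The following argument completes the proof of Theorem~\ref{c56free}.

\begin{proof}[Proof of Lemma~\ref{triads}]
Define the multigraph $M$ on $\mathcal T\cup\{*\}$ as in Lemma~\ref{forest}, and suppose that a set $X$ of low vertices forms a cycle in $M$.
A center lies in only one part, so it is neither low nor a corner of any triad.
Hence every triad that meets $X$ meets it in exactly two corners.
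Let $W$ be the set of centers of these triads, and take an $L$-coloring of $G-(X\cup W)$.

Treat the single edges and triangles that meet $X$ as in Lemma~\ref{forest}.
Any other part that meets $X$ is a triad $T$ with a center $w$, corners $x,y\in X$, and a third corner $z$ that has some color $c$.
Call $u\in\{x,y\}$ \emph{threatened} if $uz\in E(T)$ and $c\in L(u)$.
Let $S=L(x)\cap L(y)$ if $xy\in E(T)$, and let $S=\varnothing$ otherwise.
\begin{itemize}
\item If both $x$ and $y$ are threatened, forbid $c$ at both. Here $S\subseteq\{c\}$.
\item If only one is threatened, say $x$, forbid $c$ at $x$ and $S$ at $y$.
\item If neither is threatened, forbid $L(x)\cap L(w)$ at $x$ and $S$ at $y$.
\end{itemize}
Each vertex of $X$ loses at most one color in each of its two parts, so we can color $X$.
All edges with no end in $W$ are now properly colored.

It remains to color each center $w\in W$.
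We claim that the colors of $x$ and $z$ are not both in $L(w)$.
In the third case this is immediate.
In the first two cases $c\in L(x)$, so $c\in L(w)$ would give $L(x)\cap L(w)=\{c\}$, and $c$ is forbidden at $x$.
Thus the three neighbors of $w$ use at most two colors of $L(w)$, and $w$ can be colored.
We have an $L$-coloring of $G$, a contradiction.
Hence $M$ is a forest and has at most $|\mathcal T|$ edges.
\end{proof}

\section{Conclusion}

Theorem~\ref{c56free} is proved in~\cite{cls} in a form that allows one vertex $p$ to have a list of size one.
That form follows directly, for all three theorems.
Take three copies of the graph and its lists, using pairwise disjoint sets of colors.
Identify the copies of $p$, and give the new vertex the union of their lists.
This is a $(3,1)$-list assignment on a planar graph with no new cycles, and any coloring from it restricts to the desired coloring on one of the copies.
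We have not reproved the induction statements of~\cite{cls} with short lists on the outer face, which our proofs do not need, or the extensions in~\cite{cfrsw,cfww,clw}.

Inequality~\eqref{dense} was derived without planarity.
For a cellular embedding in a surface of Euler characteristic $\chi$, the same face count gives $3m-2t\le 5n-5\chi$, which contradicts~\eqref{dense} whenever $\chi\ge0$.
So Theorem~\ref{c4free} also holds for graphs on the projective plane, the torus, and the Klein bottle.
To our knowledge, \v{S}krekovski's question is still open; see~\cite{ce} for a recent discussion.

\end{document}
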